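# Beating the LP bound for edge-colored clustering: a sharp threshold in the rank, and 5/4 for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known approximation ratio for minimum edge-colored clustering with $k$ colors and edges of size at most $r$ is Veldt's $\min\{2-2/k,\ 2-2/(r+1)\}$. We improve it for every $k\ge3$ and $r\ge2$. For graphs, the ratio drops from $4/3$ to $5/4$. For large $r$ and unrestricted $k$, it drops from $2-2/(r+1)$ to $2-(1+o(1))\ln\ln r/\ln r$. We prove that this is optimal under the Unique Games Conjecture, including the constant $1$. More generally, we determine the threshold up to an additive $O((\ln\ln r/\ln r)^2)$, uniformly in $k$.

## 1. Introduction

An instance of MinECC is a hypergraph in which each edge $e$ has a weight $w_e\ge0$ and a color $\ell(e)$. Parallel edges are allowed. A node coloring *satisfies* $e$ if every node of $e$ has color $\ell(e)$. The goal is to minimize the weight of unsatisfied edges.

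We write MinECC$(k,r)$ for instances with at most $k$ colors and edges of size at most $r$, where $k=\infty$ means no restriction. The case $k=2$ is solvable in polynomial time. Our algorithms are randomized and run in polynomial time, and their ratios hold in expectation.

### Previous results

Amburg, Veldt and Benson [1] introduced the hypergraph problem and obtained the ratios $2-2/k$ and $2-1/(r+1)$. Veldt [2] proved the ratio
$$\min\Big\{2-\frac2k,\ 2-\frac2{r+1}\Big\}\tag{1}$$
and a matching integrality gap for the canonical LP. Han and Veldt [3] gave a combinatorial $(2-2/k)$-approximation. To our knowledge, (1) is still the best known ratio; see the recent summary in [4].

Under the Unique Games Conjecture (UGC), Veldt [2] deduced hardness $2-(2+o(1))\ln\ln r/\ln r$ for $k=\infty$ from bounded-degree vertex cover [5]. He asked whether other techniques can improve (1) for fixed $r$ or $k$, or whether (1) is optimal under UGC.

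### New results

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $Q=1-\Phi$. Put $\tau_n=\Phi^{-1}(1-1/n)$ and $\tau_\infty=\infty$. Define
$$\mu_n=\frac{1+n\tau_n\varphi(\tau_n)}2,\qquad F(k,\mu)=\max_{0\le t\le\tau_k}\ \Phi(t)\,\frac{4\mu+t^2}{2\mu+t^2}.$$

**Theorem 1.** Let $3\le k\le\infty$ and $r\ge2$.

- **(a)** Let $q\in\{2,3,4\}$, $n=\max\{6,(q-1)r\}$ and $\varepsilon>0$. Then MinECC$(k,r)$ can be approximated within $\max\{1+1/q,\ F(k,\mu_n)+\varepsilon\}$.
- **(b)** MinECC$(k,r)$ can be approximated within a constant strictly smaller than (1).
- **(c)** MinECC$(k,2)$ can be approximated within $5/4$.

The table evaluates these bounds for $k=\infty$. The new ratios are rounded up.

| $r$ | 2 | 3 | 4 | 5 | 10 | 25 | 100 | 1000 |
|---|---|---|---|---|---|---|---|---|
| previous | 1.333 | 1.5 | 1.6 | 1.667 | 1.818 | 1.923 | 1.980 | 1.998 |
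| new | 1.25 | 1.45 | 1.48 | 1.50 | 1.50 | 1.58 | 1.65 | 1.72 |

**Theorem 2.** There are absolute constants $C,r_0$ such that the following holds for all $r\ge r_0$ and $3\le k\le\infty$. Put $\Delta=\ln\ln r/\ln r$.

- **(a)** MinECC$(k,r)$ can be approximated within $F(k,\ln r)+C\Delta^2$.
- **(b)** Assuming UGC, it is NP-hard to approximate within $F(k,\ln r)-C\Delta^2$.

**Corollary 3.** Assuming UGC, as $r\to\infty$ the approximation threshold is
$$2-(1+o(1))\frac{\ln\ln r}{\ln r}\quad\text{for }k=\infty,\qquad \Big(2-\frac2k\Big)\Big(1-\frac{\tau_k^2+o(1)}{4\ln r}\Big)\quad\text{for fixed }k\ge3.$$
The first expression is also the threshold for MIN $r$-SAT, the problem of minimizing the weight of satisfied clauses of width at most $r$.

For MIN $r$-SAT with general $r$, the best earlier ratio we know of is $2(1-2^{-r})$ [6]. Better ratios are known for $r=2,3$ [7].

A proof of UGC has recently been announced [8]. We keep UGC as an explicit hypothesis and use it only for hardness. We do not claim that our ratios for small $r$ are optimal.

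### Methods and credit

We preprocess with the local-ratio method [9] and the Nemhauser–Trotter theorem [10]. We then round a semidefinite program with a shifted Gaussian vector, a multicolor form of biased hyperplane rounding [11, 12].

The $\ln\ln r/\ln r$ trade-off is modeled on Halperin's algorithm for bounded-degree vertex cover [13]. That algorithm does not apply here, because one edge can conflict with arbitrarily many others. Instead, we show that an edge is satisfied whenever one Gaussian exceeds an *independent* penalty that depends on only $O(r)$ comparisons.

The hardness proof follows the long-code framework of [14, 5] and uses Mossel's Gaussian bounds [15].

## 2. Preprocessing and the relaxation

Two edges *conflict* if they intersect and have different colors. A set of edges can be satisfied simultaneously exactly when it contains no conflicting pair. Thus MinECC is weighted vertex cover in the conflict graph [2].

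Let $C_v$ be the set of colors of edges containing $v$. We ignore isolated nodes. Call an instance *$q$-reduced* if:

- $|C_v|\le q$ for every node $v$;
- the total weight is $1$, and there is a distribution on conflicting pairs $(e,f)$ whose two marginals both equal $w$.

**Lemma 4.** An $\alpha$-approximation for $q$-reduced instances of MinECC$(k,r)$ gives a $\max\{\alpha,1+1/q\}$-approximation for MinECC$(k,r)$.

*Proof.* While some node lies in $q+1$ positive-weight edges of distinct colors, subtract their minimum weight from all $q+1$ of them. Each round makes some weight zero. Write $w=w^\circ+w'$, where $w'$ is the remaining weight.

Every cover contains at least $q$ of the $q+1$ edges of each round. So every cover is $(1+1/q)$-approximate for $w^\circ$. Since $\mathrm{OPT}(w)\ge\mathrm{OPT}(w^\circ)+\mathrm{OPT}(w')$, it suffices to approximate $w'$. Put the edges with $w'_e=0$ into the cover and remove them. Now $|C_v|\le q$ for all $v$.

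Take a half-integral optimum of the vertex cover LP, with level sets $E_0,E_{1/2},E_1$. By [10], $E_1$ together with any cover of the graph induced on $E_{1/2}$ is a cover, and
$$\mathrm{OPT}(w')=w'(E_1)+\mathrm{OPT}(E_{1/2}).$$
So it suffices to treat $E_{1/2}$, if it is nonempty.

On $E_{1/2}$ the all-$\frac12$ vector is LP-optimal, since otherwise the original LP solution could be improved. By duality there is a fractional matching of value $w'(E_{1/2})/2$ with vertex capacities $w'$. It must saturate every capacity. Normalizing, and ordering each pair at random, gives the required distribution. ∎

Through Section 5, the instance is $q$-reduced. Our relaxation has a unit vector $u_0$, a vector $u_{v,a}$ for each node $v$ and $a\in C_v$, and a vector $s_e$ for each edge:
$$
\begin{aligned}
\text{maximize}\quad&\textstyle\sum_e w_e\|s_e\|^2\\
\text{subject to}\quad&\textstyle\sum_{a\in C_v}u_{v,a}=u_0, &&\langle u_{v,a},u_{v,a'}\rangle=0\quad(a\ne a'),\\
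&\langle s_e,u_0\rangle=\|s_e\|^2, &&\langle s_e,u_{v,a}\rangle=0\quad(v\in e,\ a\ne\ell(e)).
\end{aligned}
$$
An optimal coloring may be assumed to give each $v$ a color in $C_v$. It then yields a feasible solution with all vectors in $\{0,u_0\}$.

Fix an optimal solution and put
$$p_e=\|s_e\|^2,\qquad b_e=1-2p_e,\qquad \bar b=\sum_e w_eb_e.$$
For $v\in e$ and $c=\ell(e)$, the constraints give an orthogonal decomposition
$$u_0=s_e+(u_{v,c}-s_e)+\sum_{a\ne c}u_{v,a}.\tag{2}$$
In particular $p_e\le\|u_{v,c}\|^2$. Consequently,
$$b_e+b_f\ge0\ \text{ for conflicting }e,f,\qquad \bar b\ge0,\qquad \mathrm{OPT}\ge\frac{1+\bar b}2.\tag{3}$$

As usual, we treat the program as solved exactly. Since $\mathrm{OPT}\ge1/2$, an arbitrarily small additive error has an arbitrarily small effect on the ratio. All our bounds leave room for this.

The algorithm returns the best of three roundings. The first two are standard: Hochbaum's color-class rounding [16] and exponential clocks [17, 18].

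**Lemma 5.** One can find a coloring of cost at most $1-1/k$. One can also find a coloring of expected cost at most $\dfrac{2r}{r+1+(r-1)\bar b}\,\mathrm{OPT}$.

*Proof.* For the first claim, give every node the color of largest total weight.

For the second, draw an independent $Z_a\sim\mathrm{Exp}(1)$ for each color. Give $v$ the color minimizing $Z_a/\|u_{v,a}\|^2$.

Fix $e$ of color $c$. For $a\ne c$, let $m_a=\max_{v\in e}\|u_{v,a}\|^2$, taking $u_{v,a}=0$ if $a\notin C_v$. By (2), $\sum_{a\ne c}m_a\le r(1-p_e)$. The edge is satisfied if $Z_c/p_e<Z_a/m_a$ for all $a\ne c$. This event has probability at least $p_e/(r-(r-1)p_e)$, which is convex in $p_e$.

With $\bar p=(1-\bar b)/2$, the expected cost is therefore at most $r(1-\bar p)/(r-(r-1)\bar p)$. Now apply (3). ∎

## 3. Shifted Gaussian rounding

The third rounding has a parameter $\lambda>0$.

> Draw a standard Gaussian vector $g$ in $u_0^\perp$ and set $G=\lambda u_0+g$. Give each node $v$ a color $a\in C_v$ that maximizes $\langle G,u_{v,a}\rangle$.

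For $M\ge0$, define
$$\Psi_M(b)=Q\left(\frac{\lambda b+(1+b)M/\lambda}{\sqrt{1-b^2}}\right),$$
extended continuously by $\Psi_M(-1)=1$ and $\Psi_M(1)=0$. This is nonincreasing in $M$. For $b\ge0$ it is also convex in $M$, because $Q$ is convex on $[0,\infty)$.

Fix an edge $e$ of color $c$ with $0<p_e<1$, and put $x=1-p_e=(1+b_e)/2$. For each pair $(v,a)$ with $v\in e$ and $a\in C_v\setminus\{c\}$, put
$$\delta_v=\frac{\|u_{v,c}-s_e\|^2}x,\qquad \beta_{v,a}=\frac{\|u_{v,a}\|^2}x.$$
By (2), $\delta_v+\sum_{a\ne c}\beta_{v,a}=1$.

Dropping subscripts, let $D=\delta-\beta$. Call the pair *degenerate* if $\delta+\beta=D^2$. Otherwise $|D|<1$, and we define $\sigma,y>0$ by
$$\sigma^2=\frac{\delta+\beta-D^2}{1-D^2}\le\delta+\beta\le1,\qquad y=\frac{\lambda}{2\sigma\sqrt x}\sqrt{\frac{1+D}{1-D}}.\tag{4}$$

**Lemma 6.** There are standard Gaussians $N_{v,a}$, possibly dependent on one another, with the following property. Set $M_{v,a}=0$ for degenerate pairs, and otherwise set
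$$M_{v,a}=2\sigma^2y\,(N_{v,a}-y)_+\ \le\ \tfrac12(N_{v,a})_+^2 .$$
Let $M_e=\max_{v,a}M_{v,a}$, where an empty maximum is $0$. Then
$$\Pr[e\text{ is satisfied}]\ge\mathbb E\,\Psi_{M_e}(b_e).$$

*Proof.* Let $X=\langle G,2s_e-u_0\rangle$. It is Gaussian with mean $-\lambda b_e$ and variance $1-b_e^2$. For a pair $(v,a)$, let
$$h=(u_{v,c}-s_e)-u_{v,a}-D(u_0-s_e).$$
By (2), $h$ is orthogonal to both $s_e$ and $u_0$, and $\|h\|^2=x(\delta+\beta-D^2)$.

For nondegenerate pairs, define $N_{v,a}=-\langle g,h\rangle/\|h\|$. By orthogonality, the whole family $(N_{v,a})$ is independent of $X$.

Since $\langle G,s_e\rangle=(\lambda+X)/2$ and $\langle G,u_0-s_e\rangle=(\lambda-X)/2$,
$$\langle G,u_{v,c}-u_{v,a}\rangle=\frac{(1+D)\lambda+(1-D)X}2+\langle g,h\rangle .$$
For a degenerate pair $h=0$, so this is positive when $X>0$. For any other pair, substituting (4) shows that it equals
$$\frac{1-D}2\Big[X-\frac{2x}\lambda\cdot2\sigma^2y\,(N_{v,a}-y)\Big].$$
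Hence $e$ is satisfied whenever $X>(1+b_e)M_e/\lambda$. Conditional on $M_e$, this event has probability $\Psi_{M_e}(b_e)$.

The stated bound on $M_{v,a}$ follows from $y(N-y)\le N^2/4$ and $\sigma\le1$. ∎

If $p_e\in\{0,1\}$, the conclusion holds trivially with $M_e=0$.

The function $\Psi_M$ is not convex on all of $[-1,1]$. The distribution on conflicting pairs lets us average it anyway.

**Lemma 7.** Let $\lambda\ge\sqrt3$ and $M\ge0$. Then $\Psi_M$ is decreasing on $[-1,1]$ and convex on $[0,1]$. Moreover,
$$\sum_e w_e\Psi_M(b_e)\ge\Psi_M(\bar b).$$

*Proof.* Put $m=M/\lambda$ and $\kappa=\lambda+m$. Then $\Psi:=\Psi_M=Q\circ T$, where
$$T=\frac{\kappa b+m}{(1-b^2)^{1/2}},\qquad T'=\frac{\kappa+mb}{(1-b^2)^{3/2}}>0,\qquad T''=\frac{m+3\kappa b+2mb^2}{(1-b^2)^{5/2}}.$$
For $0\le b<1$, the bound $\kappa^2\ge3$ gives
$$T\,T'^2\ge\frac{3(\kappa b+m)}{(1-b^2)^{5/2}}\ge T''.$$
Thus $\Psi''=\varphi(T)(T\,T'^2-T'')\ge0$ on $[0,1)$.

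For $0\le b<1$, put $z=mb/\kappa\le b$. Then
$$\ln\frac{|\Psi'(-b)|}{|\Psi'(b)|}=\frac{2\kappa mb}{1-b^2}-\ln\frac{1+z}{1-z}\ \ge\ \frac{2\kappa mb}{1-b^2}-\frac{2z}{1-z^2}\ \ge\ 0.$$
Together with convexity, this gives $|\Psi'(b')|\ge|\Psi'(b)|$ whenever $|b'|\le b$.

So for $d\ge0$, the function $s\mapsto\Psi(d+s)+\Psi(d-s)$ is nondecreasing on $[0,1-d]$. By (3), every conflicting pair therefore satisfies
$$\frac{\Psi(b_e)+\Psi(b_f)}2\ge\Psi\Big(\frac{b_e+b_f}2\Big).$$
Average over the distribution on pairs and apply Jensen's inequality on $[0,1]$. ∎

## 4. Proof of Theorem 1(a) and (b)

Let $N^*$ be a standard Gaussian conditioned on exceeding $\tau_n$, and let $M^*=(N^*)^2/2$. Then
$$\Pr[M^*>s]=\min\{1,\ nQ(\sqrt{2s})\}\qquad(s\ge0).$$
Integration by parts gives $\mathbb EM^*=\mu_n$, so $\mu_n$ increases with $n$. Using $Q(y)\le\frac12e^{-y^2/2}$ for the upper bound, we get
$$1.22<\mu_6\le\mu_n\le1+\ln(n/2).\tag{5}$$
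Write $\mu=\mu_n$.

Each edge has at most $n$ pairs $(v,a)$. By the union bound, $M^*$ stochastically dominates every $M_e$. For $\lambda\ge\sqrt3$, Lemmas 6 and 7 and convexity in $M$ show that the expected satisfied weight is at least
$$\mathbb E\sum_e w_e\Psi_{M^*}(b_e)\ \ge\ \mathbb E\,\Psi_{M^*}(\bar b)\ \ge\ \Psi_\mu(\bar b).$$

Take any $b\in(0,3/5]$ with $b\ge\bar b$, and choose $\lambda^2=\mu(1+b)/b$. By (5), $\lambda^2\ge3$. Since $\Psi_\mu(\bar b)\ge\Psi_\mu(b)$, we obtain
$$\mathbb E[\text{cost}]\le\Phi(t),\qquad\text{where}\quad t^2=\frac{4\mu b}{1-b}\quad\text{and hence}\quad\frac2{1+b}=\frac{4\mu+t^2}{2\mu+t^2}.\tag{6}$$

**Part (a).** If $\bar b>3/5$, then $\mathrm{OPT}>4/5$, so every coloring has ratio at most $5/4\le1+1/q$.

Otherwise, assume $\varepsilon\le1$ and use (6) with $b=\max\{\bar b,\varepsilon/2\}$. Recall that $1-1/k=\Phi(\tau_k)$. By Lemma 5 and (3), the ratio is at most
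$$\Big(1+\frac\varepsilon2\Big)\,\Phi(\min\{t,\tau_k\})\,\frac{4\mu+t^2}{2\mu+t^2}\ \le\ F(k,\mu)+\varepsilon.$$
Here we used that the last fraction decreases in $t$ and that $F\le2$. Lemma 4 completes the proof.

**Part (b).** Take $q=4$ and $b_1=1/(50\mu)$. If $\bar b\le b_1$, use (6) with $b=b_1$. Then $t<0.3$, so the ratio is at most $2\Phi(0.3)<5/4$.

If $\bar b>b_1$, Lemma 5 gives ratio at most
$$\min\Big\{\frac{2-2/k}{1+b_1},\ \frac{2r}{r+1+(r-1)b_1}\Big\}.$$
Both this constant and $5/4$ are strictly smaller than (1), which is at least $4/3$. Apply Lemma 4. ∎

## 5. Graphs: proof of Theorem 1(c)

Let $r=2$, $q=4$ and $\lambda=2$. We first bound the penalty more carefully.

**Lemma 8.** If $b_e\le7/13$, then $\mathbb EM_e\le0.432$.

*Proof.* We may assume $0<p_e<1$. Let
$$H(y)=\mathbb E(N-y)_+=\varphi(y)-yQ(y)=\int_y^\infty Q.$$
Tail integrals of log-concave functions are log-concave, so $H$ is log-concave. Thus $H(y)\le H(y_0)\exp(-\gamma(y-y_0))$, where $\gamma=Q(y_0)/H(y_0)$. It follows that
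$$\sup_{y\ge0}y^jH(y)\le H(y_0)\exp(\gamma y_0-j)\,(j/\gamma)^j.$$
We evaluate this bound twice:

| $j$ | $y_0$ | $Q(y_0)$ | $H(y_0)$ | bound |
|---|---|---|---|---|
| 1 | 0.6 | 0.274253 | 0.168673 | $<0.1013$ |
| 3 | 1.4 | 0.080757 | 0.036668 | $<0.1008$ |

So every nondegenerate pair satisfies
$$\mathbb EM_{v,a}=2\sigma^2yH(y)\le0.204\,\sigma^2\min\{1,y^{-2}\}.\tag{7}$$

Fix $v\in e$ with $|C_v|\ge2$, and let $a_1$ maximize $\beta_{v,a}$ over $a\ne c$. By (4) and (7),
$$\mathbb EM_{v,a_1}\le0.204\,(\delta_v+\beta_{v,a_1}).$$

Now consider a nondegenerate pair $(v,a)$ with $a\ne a_1$. It has $\delta+2\beta\le1$. Since $\delta=D+\beta$, we have $D\ge-1/2$ and $\max\{0,-D\}\le\beta\le(1-D)/3$. By (4), $\sigma^2/y^2=xP$, where
$$P=\frac{(D-D^2+2\beta)^2}{(1-D)(1+D)^3}.$$
We claim that $P\le1.3\beta+1/27$. For fixed $D$, the function $P$ is convex in $\beta$, so it suffices to check the endpoints. All of them have $\beta\le1/2$.

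- If $\beta=0$ and $D\ge0$, then $P=D^2(1-D)/(1+D)^3\le1/27$ by AM–GM.
- If $\beta=-D$, then $P=\beta^2/(1-\beta^2)\le\beta$.
- If $\beta=(1-D)/3$, then $P=3\beta(D+\frac23)^2/(1+D)^3$. AM–GM applied to $D+\frac23,\ D+\frac23,\ \frac23$ gives $P\le4\beta/3\le1.3\beta+1/60$.

This proves the claim. The hypothesis says $x\le10/13$, so (7) gives
$$\mathbb EM_{v,a}\le0.204\,(\beta_{v,a}+10/351).$$
There are at most two such colors $a$. Therefore
$$\sum_{a\ne c}\mathbb EM_{v,a}\le0.204\,(1+20/351)<0.216.$$
Sum over the at most two nodes of $e$. ∎

Let $\Lambda(b)=0.403-0.764\,b$. Its root is $b_0=403/764<7/13$. Write $[b]$ for the point of $[-b_0,b_0]$ nearest to $b$. We claim that
$$\Pr[e\text{ is satisfied}]\ge\Lambda([b_e]).\tag{8}$$

*Case $b_e\ge b_0$.* The right side is $0$.

*Case $0\le b_e<b_0$.* By Lemmas 6 and 8 and Jensen's inequality, the probability is at least $\Psi_{0.432}(b_e)$. Direct evaluation gives
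$$\Psi_{0.432}(0.2)=Q\big(0.6592/\sqrt{0.96}\big)>0.2505,\qquad -0.7642<\Psi_{0.432}'(0.2)<-0.7640.$$
Since $\Lambda(0.2)=0.2502$, the tangent at $0.2$ lies above $\Lambda$ on $[0,1]$. By Lemma 7, $\Psi_{0.432}$ lies above this tangent there.

*Case $b_e<0$.* Since $|Q'|<0.4$, we have $\Psi_M(b)\ge\Psi_0(b)-0.2M$ for $b\le0$. So the probability is at least $J(b_e)$, where $J=\Psi_0-0.0864$. The identity $\Psi_0(b)=1-\Psi_0(-b)$ and Lemma 7 show that $J$ is decreasing and concave on $[-1,0]$. It therefore suffices to check two points:
$$J(0)=0.4136>\Lambda(0),\qquad J(-b_0)>\Phi(1.24)-0.0864>0.806=\Lambda(-b_0).$$
This proves (8).

The function $b-[b]$ is odd and nondecreasing. By (3), conflicting edges therefore satisfy $[b_e]+[b_f]\le b_e+b_f$. Averaging over pairs gives $\sum_ew_e[b_e]\le\bar b$. By (8), the expected satisfied weight is at least $\Lambda(\bar b)$.

If $\bar b\le0.201$, Gaussian rounding has ratio at most
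$$\frac{2(0.597+0.764\,\bar b)}{1+\bar b}<1.2499.$$
If $\bar b>0.201$, Lemma 5 gives ratio at most $4/3.201<1.2499$. Lemma 4 with $q=4$ now gives $5/4$. ∎

## 6. The threshold

In this section $r$ is large, and all implied constants are absolute. Put
$$L=\ln r,\qquad L'=L-5\ln L,\qquad K=\min\{k,\lceil L^2\rceil\}.$$

**Lemma 9.** If $|\mu-L|\le5\ln L$, then both $F(k,\mu)$ and $F(K,\mu)$ equal $F(k,L)+O(\Delta^2)$.

*Proof.* Suppose $K<k$. Replacing $t>\tau_K$ by $\tau_K$ lowers $\Phi(t)$ by at most $1/K$. It raises the other factor in $F$, which is at most $2$. So in all cases $0\le F(k,\mu)-F(K,\mu)\le2/L^2$.

For $t\le\tau_K$ we have $t^2\le2\ln K=O(\ln L)$. The $\mu$-derivative of $(4\mu+t^2)/(2\mu+t^2)$ lies in $[0,t^2/(2\mu^2)]$. Hence $F(K,\mu)-F(K,L)=O(\Delta^2)$. ∎

**Proof of Theorem 2(a).** Use Theorem 1(a) with $q=4$. By (5), $\mu_{3r}\le L+2$, and $F$ is nondecreasing in $\mu$. Also $F(k,L)\ge F(3,L)\to4/3>5/4$. Now apply Lemma 9. ∎

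### Tools for Theorem 2(b)

A *unique game* is a distribution on constraints $(u,v,\pi)$, where $u$ is a left vertex, $v$ is a right vertex, and $\pi$ is a permutation of $[R]$. A labeling satisfies the constraint if $\pi$ maps the label of $u$ to the label of $v$. UGC [19] asserts that for every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$.

For a function on a product space, let $\mathrm{Inf}_i(f)=\mathbb E\,\mathrm{Var}_{x_i}f$. We use the following special case of Mossel's theorem.

**Theorem M** ([15, Theorem 1.14 and Proposition 1.15]). Let $\nu$ be a distribution on $\{0,1\}^2$ with full support, whose coordinates have correlation at most $\rho<1$ in absolute value. For every $\gamma>0$ there is $\xi>0$ such that the following holds for all $R$.

Let $(x,y)\sim\nu^{\otimes R}$. Let $A,B:\{0,1\}^R\to[0,1]$, with $\mathrm{Inf}_i(B)\le\xi$ for all $i$. Define $s,\theta\in[-\infty,\infty]$ by $Q(s)=\mathbb EA(x)$ and $\Phi(\theta)=\mathbb EB(y)$. Then
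$$\mathbb E[A(x)B(y)]\ge\Pr[X>s,\ Y<\theta]-\gamma,$$
where $X,Y$ are standard Gaussians with correlation $\rho$.

### The reduction

Fix $t\in(0,\tau_K]$ such that $p=2L'/(4L'+t^2)$ is rational. Such $t$ are dense in this interval, and $1/3<p<1/2$. Set
$$\rho=\sqrt{p/(1-p)},\qquad z=\sqrt{2L'},\qquad\eta=r^{-2}.$$
These choices give
$$\rho t=z\sqrt{1-\rho^2}.\tag{9}$$
Define $\nu$ by
$$\nu(1,1)=p-\eta,\quad\nu(1,0)=\eta,\quad\nu(0,1)=\tfrac12-p+\eta,\quad\nu(0,0)=\tfrac12-\eta.$$
The first coordinate has mean $p$ and the second is uniform. Their covariance is $p/2-\eta$, so their correlation lies in $[0,\rho]$.

Take $\xi$ from Theorem M with $\gamma=1/r$. Start from a unique game with
$$\zeta\le\min\{r^{-2},\ \eta\xi^2/(4K^2r)\}.$$

**Nodes.** For each right vertex $v$, each ordered pair of distinct colors $c,a\in[K]$, and each $y\in\{0,1\}^R$, there is a node $[v,c,a,y]$. We identify
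$$[v,c,a,y]=[v,a,c,\mathbf 1-y].$$

Define $y^\pi$ by $(y^\pi)_{\pi(i)}=y_i$. A *noisy copy* of a string resamples each bit uniformly, independently with probability $\eta$.

**Edges.** The weight of an edge is its probability in the following experiment.

1. Draw $u$ from the left marginal of the game, a uniform color $c\in[K]$, and $x\in\{0,1\}^R$ with independent bits of mean $p$.
2. Independently for $j=1,\dots,r$, draw a constraint $(u,v_j,\pi_j)$ conditional on $u$, a uniform color $a_j\ne c$, and $y^j$ from $\nu^{\otimes R}$ conditional on $x$. Let $\tilde y^j$ be a noisy copy of $(y^j)^{\pi_j}$.
3. Output the edge $\{[v_j,c,a_j,\tilde y^j]:1\le j\le r\}$ with color $c$.

For fixed $r$, this is a polynomial-size instance of MinECC$(k,r)$ with total weight $1$.

### Completeness

Suppose a labeling has value at least $1-\zeta$. If $v$ has label $i$, color $[v,c,a,y]$ with $c$ when $y_i=1$, and with $a$ otherwise. This respects the identification of nodes.

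Now let $i$ be the label of $u$. The sampled edge is satisfied if all $r$ constraints hold, $x_i=y_i^1=\dots=y_i^r=1$, and none of the corresponding $r$ bits is resampled. This has probability at least $p-r\zeta-2r\eta$. Hence
$$\mathrm{OPT}\le1-p+3/r.\tag{10}$$

### Soundness

Suppose the game has value at most $\zeta$, and fix any node coloring. Let $f_v^{ca}(y)$ be the probability that $[v,c,a,\tilde y]$ does *not* have color $c$, where $\tilde y$ is a noisy copy of $y$. Put
$$h_u^{ca}(y)=\mathbb E_{(v,\pi)\mid u}\,f_v^{ca}(y^\pi).$$
No node has both colors $c$ and $a$. So, by the identification of nodes,
$$\mathbb Eh_u^{ca}+\mathbb Eh_u^{ac}\ge1\tag{11}$$
under the uniform distribution.

**Step 1: few left vertices have an influential coordinate.** Call $u$ *bad* if $\mathrm{Inf}_i(h_u^{ca})>\xi$ for some $i,c,a$. Label each bad $u$ with such an $i$. Influence is convex and at most $1$. So with probability at least $\xi/2$ over $(v,\pi)$ given $u$, we have $\mathrm{Inf}_{\pi(i)}(f_v^{ca})\ge\xi/2$.

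Because of the noise, the total influence of each $f_v^{ca}$ is at most $\max_d d(1-\eta)^{2d}\le1/\eta$. Thus, for each $v$, at most $2K^2/(\eta\xi)$ coordinates have influence at least $\xi/2$ in some $f_v^{ca}$. Label $v$ with a uniformly random one of them, if there are any.

This labeling has expected value at least $\Pr[u\text{ bad}]\cdot\eta\xi^2/(4K^2)$. By the choice of $\zeta$, we get $\Pr[u\text{ bad}]\le1/r$.

**Step 2: a bound for each color.** Fix $u$ that is not bad. Given $u$, $c$ and $x$, the edge is satisfied with probability
$$A_c(x)=(1-W_c(x))^r,\qquad W_c(x)=\frac1{K-1}\sum_{a\ne c}\mathbb E[h_u^{ca}(y)\mid x].$$
Since $W(1-W)^r\le1/r$ on $[0,1]$, every $a\ne c$ satisfies
$$\mathbb E[A_c(x)h_u^{ca}(y)]\le(K-1)/r.$$
Define $s_c$ and $\theta_{ca}$ by $Q(s_c)=\mathbb EA_c$ and $\Phi(\theta_{ca})=\mathbb Eh_u^{ca}$. Theorem M gives
$$\Pr[X>s_c,\ Y<\theta_{ca}]\le K/r.$$

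Write $Y=\rho X+\sqrt{1-\rho^2}\,Z$, with $Z$ a standard Gaussian independent of $X$. By (9), if $X<t+\theta_{ca}/\rho$ and $Z<-z$, then $Y<\theta_{ca}$. Therefore
$$\big(Q(s_c)-Q(t+\theta_{ca}/\rho)\big)\,Q(z)\le K/r.$$
We have $Q(z)\ge\varphi(z)/(2z)=\Omega(L^{4.5}/r)$ and $K=O(L^2)$. Setting $\theta_c=\max_{a\ne c}\theta_{ca}/\rho$, we conclude that
$$\mathbb EA_c\le Q(t+\theta_c)+O(L^{-2}).\tag{12}$$

**Step 3: summing over colors.** By (11), $\theta_a\ge-\theta_c$ whenever $a\ne c$. We claim that
$$\sum_cQ(t+\theta_c)\le KQ(t).$$
This is clear if every $\theta_c\ge0$. Otherwise $\theta_c=-s$ for some $c$ and some $s\in(0,\infty]$, and the sum is at most
$$Q(t-s)+(K-1)Q(t+s).$$
The derivative of this expression in $s$ has the sign of $\exp(2ts)-(K-1)$. So its maximum on $[0,\infty]$ is at an endpoint, and equals $\max\{KQ(t),1\}$. Since $t\le\tau_K$, this is $KQ(t)$, which proves the claim.

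Average (12) over $c$ and add the probability that $u$ is bad. The coloring satisfies weight at most $Q(t)+O(L^{-2})$, so
$$\mathrm{OPT}\ge\Phi(t)-O(L^{-2}).\tag{13}$$

**Proof of Theorem 2(b).** The ratio of (13) to (10) is at least
$$\frac{\Phi(t)}{1-p}-O(L^{-2})=\Phi(t)\,\frac{4L'+t^2}{2L'+t^2}-O(L^{-2}).$$
Choosing $t$ close to a maximizer gives hardness $F(K,L')-O(L^{-2})$. By Lemma 9, this is at least $F(k,L)-O(\Delta^2)$. ∎

### Proof of Corollary 3

For $k=\infty$,
$$2-F(\infty,L)=\min_{t\ge0}\Big[2Q(t)+\Phi(t)\frac{t^2}{2L+t^2}\Big].$$
Taking $t^2=2\ln L$ bounds the minimum by $(1+\ln L)/L$.

Conversely, fix $\gamma\in(0,1)$. If $t^2\le2(1-\gamma)\ln L$, the first term is at least $L^{-1+\gamma-o(1)}$, which exceeds $\ln L/L$ for large $L$. Otherwise the second term is at least $(1-\gamma-o(1))\ln L/L$. So the minimum is $(1+o(1))\ln L/L$.

For fixed $k$ and large $L$, the function maximized in $F(k,L)$ is increasing on $[0,\tau_k]$. Therefore
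$$F(k,L)=\Big(2-\frac2k\Big)\Big(1-\frac{\tau_k^2}{4L}\Big)+O_k(L^{-2}).$$
In both cases, the error $O(\Delta^2)$ in Theorem 2 is $o(1/L)$.

For MIN $r$-SAT, discard tautological clauses. View each remaining clause as an edge that asks each of its variables for the falsifying value. Two edges conflict if they ask some variable for different values. Sections 2–4 apply with $\ell(e)$ replaced, at each node, by the requested value. The only exception is Lemma 5, which Theorem 1(a) does not need when $k=\infty$. This gives the algorithm.

For hardness, each node in our reduction meets only two colors, so it is a Boolean variable. An edge is then unsatisfied exactly when a corresponding clause of width at most $r$ is satisfied. ∎
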